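\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,dsfont,enumerate}
\usepackage[a4paper,left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\osc}{osc}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathds 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\eE}{\mathcal E}
\newcommand{\dD}{\mathcal D}
\newcommand{\pP}{\mathcal P}
\newcommand{\qQ}{\mathcal Q}
\newcommand{\tT}{\mathcal T}
\newcommand{\Ent}{\mathrm{Ent}_\mu}
\newcommand{\rd}{\,\mathrm d}
\newcommand{\be}{\mathbf e}

\begin{document}

\title[A gradient flow after all]{A gradient flow after all:\\ reversible Markov processes as JKO limits}
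\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a Markov semigroup on a compact connected metric space, with an atomless invariant probability measure of full support, is the limit of the entropy-driven JKO scheme for some fixed continuous cost if and only if it is reversible. For every $p>2$ the cost can be taken to be the $p$-th power of a metric inducing the topology. This range of exponents is optimal. For the heat flow with Wentzell boundary conditions we give an explicit cost for every strength of the boundary diffusion. For Brownian motion on the Sierpi\'nski gasket we prove that, up to a constant time change, the Euclidean metric works precisely when $p$ is the walk dimension $\log5/\log2$.
\end{abstract}
\maketitle

\section{Introduction}

Jordan, Kinderlehrer and Otto \cite{JKO} obtained the heat flow by repeatedly minimising the sum of the entropy and a transport cost. Motivated by a question of Sturm \cite{Sturm}, Bormann, Monsaingeon, Renger and von Renesse \cite{BMRR} asked which reversible diffusions arise in this way if the metric on the state space may be chosen freely. They found an obstruction: for the Wentzell heat flow with weak boundary diffusion no sufficiently regular metric will do. Behind it lies a theorem of Ambrosio, Gigli and Savar\'e \cite{AGS}, by which the square of a metric only ever produces the flow of its Cheeger energy. The same theorem excludes jump processes, and diffusions on fractals whose energy measures are singular.

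\smallskip

In this paper we prove that all these obstructions are tied to the exponent $2$. We keep the entropy, the static Kantorovich problem and the factor $1/2h$ of the classical scheme, and only replace the cost $D^2$ by $D^p$. For any $p>2$, \emph{every} reversible Markov semigroup on a compact connected space, with atomless invariant measure of full support, is then the limit of the scheme for a suitable metric $D$ (Theorem~\ref{thm:main}). The metric induces the given topology and does not depend on the time step or on the initial datum. No locality, regularity or curvature assumption is made on the process. Conversely, no continuous cost produces a non-reversible semigroup. So the Markov semigroups generated by $p$-th powers of metrics are trivial for $p<2$, are Cheeger heat flows for $p=2$, and are exactly the reversible ones for $p>2$. Alternatively one may keep the exponent $2$ and allow the triangle inequality to fail by a factor which tends to $1$ at small scales.

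\smallskip

The metric in this general theorem comes from a multiscale construction and is far from canonical. We therefore also treat two basic examples with explicit costs. For the Wentzell heat flow, a bounded modification of $|x-y|^2$ works for every boundary diffusivity (Theorem~\ref{thm:wentzell}). On the Sierpi\'nski gasket no design is needed at all. With the cost $|x-y|^p$ the scheme freezes for $p<\log5/\log2$ and reaches equilibrium instantly for $p>\log5/\log2$. At the critical exponent it converges to the heat flow of Brownian motion on the gasket, run at a constant speed (Theorem~\ref{thm:gasket}). To our knowledge this is the first construction of a diffusion with singular energy measures by optimal transport.

\section{Our setting: JKO schemes with a general cost}

Let $X$ be a compact metrizable space, $\mu$ a Borel probability measure with full support, and $\pP\subset L^1(\mu)$ the set of probability densities. Norms $\|\cdot\|_q$, the scalar product of functions, and integrals without a stated measure refer to $\mu$. A \emph{cost} is a continuous function $c:X\times X\to[0,\infty)$ which vanishes on the diagonal. We write $\tT_c(\rho,u)$ for the minimum of $\int c\rd\pi$ over couplings $\pi$ of $\rho\mu$ and $u\mu$, and $\Ent(u)=\int u\log u$. The JKO step of size $h>0$ is
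\[
S_h\rho=\argmin_{u\in\pP}\Big\{\frac1{2h}\tT_c(\rho,u)+\Ent(u)\Big\}.
\]

By a \emph{Markov semigroup} we mean a strongly continuous semigroup $(P_t)$ of positivity preserving linear operators on $L^1(\mu)$ with $P_t1=1$ and $\int P_tf=\int f$. It describes the evolution of densities. Its generator on $L^2(\mu)$ is denoted by $\qQ$. The semigroup is \emph{reversible} if $\qQ$ is self-adjoint, and then $\eE(f)=\|(-\qQ)^{1/2}f\|_2^2$ is its Dirichlet form.

\begin{definition}
The semigroup $(P_t)$ is the \emph{JKO flow of $c$} if, for every $f\in\pP$, we have $S_h^{\lceil t/h\rceil}f\to P_tf$ in $L^1(\mu)$ as $h\to0$, locally uniformly in $t\ge0$.
\end{definition}

A \emph{gauge} is a concave increasing bijection $\omega$ of $[0,\infty)$ with $\omega(s)/s\to\infty$ as $s\to0$. We call $d:X\times X\to[0,\infty)$ an \emph{$\omega$-metric} if $D=\omega\circ d$ is a metric inducing the topology of $X$. For $\omega(s)=s^{2/p}$ with $p>2$ we have $d^2=D^p$. If $\omega(s)=s\log(1/s)$ near $0$, then $d(x,z)\le(1+o(1))(d(x,y)+d(y,z))$ as the distances on the right tend to $0$.

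\begin{remark}\label{rem:sharp}
Let $D$ be a metric inducing the topology. For $c=D^2$ and bounded initial densities, the scheme converges to the $L^2$ gradient flow of the Cheeger energy of $(X,D,\mu)$ \cite[Corollary 8.2]{AGS}. For $c=D^p$ with $p<2$ only $P_t=\mathrm{id}$ can occur. Indeed, a Lipschitz function $\zeta$ then satisfies $|\zeta(x)-\zeta(y)|\le\eta\sqrt c+C_\eta c$ for each $\eta>0$, and the transport costs of all steps add up to at most $2h\Ent(f)$. Hence $|\int\zeta(S_h^nf-f)|\le\eta(2nh\Ent(f))^{1/2}+2C_\eta h\Ent(f)$.
\end{remark}

Costs other than $D^2$ have been used before. Agueh \cite{Agueh} derived nonlinear diffusions from convex costs, with a time scaling adapted to the cost. Rankin and Wong \cite{RW} showed that suitable smooth costs on a manifold give the Fokker--Planck equation of the Riemannian metric defined by their mixed Hessian. The Dirichlet forms which are Cheeger energies are studied in \cite{AES}, and the Wentzell flow with unit boundary diffusivity is treated in \cite{CMS}. For reversible chains, jump processes and more general Dirichlet forms, gradient flow structures were found by replacing the Kantorovich problem by a dynamically defined distance between measures \cite{Maas,Mielke,Erbar,Wirth}. For finite chains, Dietert \cite{Dietert} proved that such a structure forces reversibility. Our results concern minimising movements only, and we make no claim about curves of maximal slope or geodesic convexity.

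\section{JKO flows and resolvents}

In this section we reduce the convergence of the scheme to two inequalities for a stationary problem, and we verify them for the Wentzell heat flow.

\subsection{One step of the scheme}
The next two lemmas are known in substance. The first is a case of the $L^1$-contraction principle of Jacobs, Kim and Tong \cite{JKT}, and the second is a case of the nonlinear Chernoff theorem of Brezis and Pazy \cite{BP}. We include the short proofs.

\begin{lemma}\label{lem:step}
For $\rho\in\pP$ the minimiser $u=S_h\rho$ exists and is unique. There are continuous potentials $\psi,\varphi$ and an optimal coupling $\pi$ such that $u=e^\varphi$,
\begin{equation}\label{eq:pot}
\varphi(y)=\max_x\Big\{\psi(x)-\frac{c(x,y)}{2h}\Big\},\qquad
\psi(x)=\min_y\Big\{\varphi(y)+\frac{c(x,y)}{2h}\Big\},
\end{equation}
and $\psi(x)-\varphi(y)=c(x,y)/2h$ on the support of $\pi$. In particular $\min\varphi\le\psi\le\varphi$. The map $S_h$ is an $L^1$-contraction and preserves constant upper and lower bounds.
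\end{lemma}

\begin{proof}
For $\psi\in C(X)$ define $\varphi$ by the first formula in \eqref{eq:pot}. By Kantorovich duality, $\tT_c(\rho,u)/2h=\sup_\psi(\int\psi\rho-\int\varphi u)$. The functional $\Ent(u)-\int\varphi u$ has minimum $-\log\int e^\varphi$, attained only at the normalisation of $e^\varphi$. Apply the minimax theorem on the weakly compact convex set $\{\Ent\le\max c/2h\}$, which contains all minimisers involved. It shows that the value of the JKO problem is $\sup_\psi(\int\psi\rho-\log\int e^\varphi)$. We may restrict this supremum to pairs satisfying \eqref{eq:pot} and $\int e^\varphi=1$. These form a compact family, so the supremum is attained, and the saddle point property gives the first assertions.

Let primed letters denote a second solution, and put $U=\{\varphi>\varphi'\}$ and $V=\{\psi>\psi'\}$. On the support of $\pi$, $y\in U$ implies $x\in V$. On the support of $\pi'$, $x\in V$ implies $y\in U$. Therefore
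\[
\int(u-u')_+=\int_U(u-u')\le\int_V(\rho-\rho')\le\int(\rho-\rho')_+ .
\]
The argument also applies when one of the solutions is a positive constant, with constant potentials and the diagonal coupling.
\end{proof}

For $\lambda>0$ and $f\in\pP$, let $J^h_\lambda f$ be the unique fixed point in $\pP$ of $\rho\mapsto(hf+\lambda S_h\rho)/(h+\lambda)$. The map $J_\lambda^h$ is again an $L^1$-contraction which preserves constant bounds.

\begin{lemma}\label{lem:chernoff}
Let $(P_t)$ be a Markov semigroup with resolvents $J_\lambda=(1-\lambda\qQ)^{-1}$. If $J^h_\lambda f\to J_\lambda f$ in $L^1$ as $h\to0$, for all rational $\lambda>0$ and a dense set of $f\in\pP$, then $(P_t)$ is the JKO flow of $c$.
\end{lemma}

\begin{proof}
By contractivity, $(J_\lambda^h)^kf\to J_\lambda^kf$ for all $f\in\pP$ and all $k$. For $g\in\pP$, the numbers $a_{n,k}=\|S_h^ng-(J^h_\lambda)^kg\|_1$ satisfy $(\lambda+h)a_{n,k}\le\lambda a_{n-1,k}+ha_{n,k-1}$. It follows by induction that
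\[
a_{n,k}\le h^{-1}\|g-S_hg\|_1\,\big[(nh-k\lambda)^2+nh^2+k\lambda^2\big]^{1/2}.
\]
Indeed, this holds if $n=0$ or $k=0$, and the bracket satisfies the recursion with equality. Take $g=J^h_{\lambda_0}f$, for which $h^{-1}\|g-S_hg\|_1\le2/\lambda_0$, and take $n=\lceil t/h\rceil$, $k=\lceil t/\lambda\rceil$. Let $h\to0$, then $\lambda\to0$, and use the exponential formula for $P_t$. This proves the assertion for the initial data $J_{\lambda_0}f$ with rational $\lambda_0$, which are dense in $\pP$.
\end{proof}

\subsection{A convergence criterion}\label{ssec:crit}
Fix $\lambda>0$ and $f\in\pP$ with $b^{-1}\le f\le b$. We use the notation
\[
\rho=J_\lambda^hf,\qquad u=S_h\rho=e^\varphi,\qquad v=e^\psi,\qquad m=\frac{\rho-u}h=\frac{f-\rho}\lambda .
\]
The functions $\rho,u,v$ take values in $[b^{-1},b]$, and $|m|\le b/\lambda$. Since $h\int\psi m=\frac1{2h}\int c\rd\pi+\int(\varphi-\psi)u$, with both terms nonnegative, we have
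\begin{equation}\label{eq:apriori}
\int c\rd\pi=O(h^2),\qquad\|\varphi-\psi\|_1+\|u-v\|_1+\|u-\rho\|_\infty=O(h).
\end{equation}

\begin{proposition}\label{prop:crit}
Let $(P_t)$ be reversible, $\zeta=J_\lambda f$ and $m_*=-\qQ\zeta=(f-\zeta)/\lambda$. Assume the following as $h\to0$.
\begin{enumerate}[\rm(A)]
\item There are bounded Borel functions $z_h,g_h$ with $z_h\to\zeta$ in $L^1$ and $\int g_h^2\le\eE(\zeta)+o(1)$, such that, uniformly in $x,y$,
\[
z_h(x)-z_h(y)\le g_h(y)\sqrt{c(x,y)}+o(h)+o(h^{-1})\,c(x,y).
\]
\item $\displaystyle\frac1{2h}\int(u^2-v^2)\ge\int um_*-\frac12\eE(\zeta)-o(1)$.
\end{enumerate}
Then $J^h_\lambda f\to J_\lambda f$ in $L^2$.
\end{proposition}

\begin{proof}
Put $I=\frac1{2h^2}\int u(y)c(x,y)\rd\pi$. We have $g_h\sqrt c/h\le g_h^2/2u+uc/2h^2$, and the second marginal of $\pi$ is $u\mu$. So (A) and \eqref{eq:apriori} give
\[
\int z_hm=\frac1h\int(z_h(x)-z_h(y))\rd\pi\le\frac12\eE(\zeta)+I+o(1).
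\]
On the support of $\pi$ we have $v(x)=u(y)e^{c/2h}\ge u(y)(1+c/2h)$. Hence
\[
\int vm=\frac1h\int(v(x)-u(y))\rd\pi+\frac1h\int(u-v)u\ge I+\frac1{2h}\int(u^2-v^2).
\]
Subtract, and use (B), \eqref{eq:apriori} and $\eE(\zeta)=\int\zeta m_*$. The result is $\int(\rho-\zeta)(m-m_*)\ge-o(1)$. Since $m-m_*=-(\rho-\zeta)/\lambda$, the claim follows.
\end{proof}

To verify (B) we use the Hopf--Lax formula, as in \cite{AGS}. Given a seminorm $|\cdot|$ on $\R^n$ and a continuous map $\Phi:X\to\R^n$, set
\begin{equation}\label{eq:HL}
w_t(q)=\max_{x\in X}\exp\Big(\psi(x)-\frac{|q-\Phi(x)|^2}{2t}\Big),\qquad t>0,\ q\in\R^n.
\end{equation}
This function is locally Lipschitz and nondecreasing in $t$, with $0<w_t\le b$ and $w_t\circ\Phi\ge v$. By the triangle inequality, $\log w_{t+\tau}(q)\ge\log w_t(q')-|q-q'|^2/2\tau$. Let $\gamma$ be an $\ell$-Lipschitz curve, take $q=\gamma(s)$ and $q'=\gamma(s+r\tau)$, let $\tau\to0$ and optimise in $r\in\R$. This gives
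\begin{equation}\label{eq:HJ}
\partial_t\big(w_t(\gamma(s))^2\big)\ge\ell^{-2}\,|\partial_sw_t(\gamma(s))|^2\qquad\text{for a.e. }(t,s).
\end{equation}

\subsection{Wentzell heat flow as JKO flow}
Let $X=\Omega\subset\R^n$ be the closure of a bounded smooth domain $\Omega^{\mathrm o}$. Let $\mu$ be the normalised sum of Lebesgue measure on $\Omega$ and surface measure on $\partial\Omega$. The Wentzell heat flow with boundary diffusivity $a>0$ is the semigroup of the closure of
\[
\eE(z)=\int_{\Omega^{\mathrm o}}|\nabla z|^2+a\int_{\partial\Omega}|\nabla^\tau z|^2,\qquad z\in C^1(\Omega),
\]
where $\nabla^\tau$ is the tangential gradient. The negative result of \cite{BMRR} concerns $a<1$.

\begin{theorem}\label{thm:wentzell}
Let $\delta=\operatorname{dist}(\cdot,\partial\Omega)$. For every $a>0$ the Wentzell heat flow is the JKO flow of
\[
c(x,y)=|x-y|^2\;\frac{\delta(x)\delta(y)+a^{-1}|x-y|^2}{\delta(x)\delta(y)+|x-y|^2},\qquad c(x,x)=0 .
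\]
\end{theorem}

\begin{proof}
The ratio $c/|x-y|^2$ lies between $1$ and $1/a$. It equals $1/a$ for $y\in\partial\Omega$, and it tends to $1$ as $x\to y$, locally uniformly in $y\in\Omega^{\mathrm o}$.

Smooth functions $z$ with vanishing normal derivative are dense in $\dD(\eE)$. Indeed, the normal derivative of a smooth function can be cancelled by a correction which vanishes on $\partial\Omega$, has bounded gradient and is supported in an arbitrarily thin boundary layer. For such $z$, let $g_h(y)$ be the supremum of $|z(x)-z(y)|/\sqrt{c(x,y)}$ over $0<|x-y|\le h^{1/4}$. Then $z(x)-z(y)\le g_h(y)\sqrt c+C_zh^{-1/2}c$, and $\limsup\int g_h^2\le\eE(z)$ by dominated convergence. A diagonal choice of $z$ gives (A).

For (B) we may assume that $u\rightharpoonup u_0$ in $L^2(\mu)$. Use \eqref{eq:HL} with the Euclidean norm and $\Phi=\mathrm{id}$, and put $\bar w_s=\frac1{sh}\int_0^{sh}w_t\rd t$. Let $M$ be $\partial\Omega$ or an open subset of $\Omega^{\mathrm o}$, with gradient $\nabla_M$. The argument for \eqref{eq:HJ} gives $\partial_t(w_t^2)\ge|\nabla_Mw_t|^2$ a.e.\ on $M$. So if $w_{sh}\le u$ on $M$, then $\bar w_s\rightharpoonup u_0$ on $M$ by \eqref{eq:apriori}, and
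\[
\frac1{2h}\int_M(u^2-v^2)\ge\frac s2\int_M|\nabla_M\bar w_s|^2 .
\]
For $s=\min\{1,a\}$ we have $w_{sh}\le u$ everywhere. Thus this $\bar w_s$ is bounded in $\dD(\eE)$, and $u_0\in\dD(\eE)$. The condition $w_{sh}\le u$ also holds on $\partial\Omega$ with $s=a$. It holds on $M\Subset\Omega^{\mathrm o}$ with any $s<1$ when $h$ is small, because the maximiser in \eqref{eq:HL} is at distance $O(\sqrt h)$. By lower semicontinuity,
\[
\liminf\frac1{2h}\int(u^2-v^2)\ge\frac12\eE(u_0)\ge\int u_0m_*-\frac12\eE(\zeta).
\]
Now apply Proposition~\ref{prop:crit} and Lemma~\ref{lem:chernoff}.
\end{proof}

\section{JKO representation of all reversible Markov processes}

\begin{theorem}\label{thm:main}
Let $X$ be compact, metrizable and connected, and let $\mu$ be atomless with full support. For a Markov semigroup $(P_t)$ the following are equivalent.
\begin{enumerate}[\rm(i)]
\item $(P_t)$ is reversible.
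\item $(P_t)$ is the JKO flow of some cost.
\item For every $p>2$, $(P_t)$ is the JKO flow of $D^p$ for some metric $D$ inducing the topology of $X$.
\item For every gauge $\omega$, $(P_t)$ is the JKO flow of $d^2$ for some $\omega$-metric $d$.
\end{enumerate}
\end{theorem}

Every atomless standard probability space is isomorphic to $[0,1]$ with Lebesgue measure. On such a space, every reversible Markov semigroup is therefore the JKO flow of $D^p$ for a compact Borel metric $D$.

Clearly (iv)$\Rightarrow$(iii)$\Rightarrow$(ii). We prove (ii)$\Rightarrow$(i) in Subsection~\ref{ssec:nec}, and (i)$\Rightarrow$(iv) in the rest of the section.

\subsection{Necessity of reversibility}\label{ssec:nec}
Assume (ii). Let $\xi_1,\dots,\xi_N\in\dD(\qQ)$ have mean zero and satisfy $|\xi_i|\le1$, with indices modulo $N$. Fix $\tau>0$ and $\eps\in(0,1)$, and run $n$ steps of size $h=\tau/n$ from $f_i=1+\eps\xi_i$. All densities stay in $[1-\eps,1+\eps]$. Let $T_i$ and $G_i$ be the sums over these steps of $\frac1{2h}\int c\rd\pi$ and of $\int(\varphi-\psi)$. In each step, convexity gives
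\begin{equation}\label{eq:diss}
\Ent(\rho)-\Ent(u)\ge\int\varphi(\rho-u)=\frac1{2h}\int c\rd\pi+\int(\varphi-\psi)\rho .
\end{equation}
Thus $T_i+(1-\eps)G_i\le\Ent(f_i)-\Ent(S_h^nf_i)$.

The averages $\bar\psi_i,\bar\varphi_i$ of the potentials over the $n$ steps satisfy $\bar\psi_i(x)-\bar\varphi_i(y)\le c(x,y)/2h$. Integrate this inequality, with index $i+1$, against each coupling of the $i$-th trajectory and add. We obtain $\int\bar\psi_{i+1}(f_i-S_h^nf_i)\le T_i+(1+\eps)G_{i+1}$, and hence
\[
\sum_i\int\bar\psi_{i+1}(f_i-S_h^nf_i)\le\frac{1+\eps}{1-\eps}\sum_i\big(\Ent(f_i)-\Ent(S_h^nf_i)\big).
\]
As $n\to\infty$ we have $\|\bar\varphi_i-\bar\psi_i\|_1=G_i/n\to0$, so $\bar\psi_i\to\tau^{-1}\int_0^\tau\log P_tf_i\rd t$ in $L^1$. After taking this limit, divide by $\eps^2\tau$ and let first $\eps\to0$ and then $\tau\to0$. This yields
\[
\sum_i\langle\xi_{i+1}-\xi_i,\qQ\xi_i\rangle\ge0 .
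\]
Apply this to fine polygons inscribed in an ellipse $\xi\cos s+\xi'\sin s$, in both orientations. In the limit we find $\langle\xi',\qQ\xi\rangle=\langle\xi,\qQ\xi'\rangle$. Constants can be added to $\xi$ and $\xi'$, since $\qQ1=0$ and $\int\qQ\xi=0$. The bounded functions in $\dD(\qQ)$ form a core, being dense and invariant under $P_t$. So $\qQ$ is a symmetric generator, and is therefore self-adjoint.\qed

\subsection{Heuristics via thin wires}
We approximate $\eE$ by finite electrical networks, and we realise each edge by a set of very small measure which the distance treats as an interval. An interval of mass $M$ and length $\ell$ has conductance $M/\ell^2$. The use of thin fibres to create arbitrary Dirichlet forms is due to Camar-Eddine and Seppecher \cite{CES}, in the context of Mosco convergence. Here, however, all approximations have to be encoded in a single metric on $X$.

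This is possible because a step of size $h$ only sees distances in a range depending on $h$, so different networks can be stored at different scales. The difficulty is that a network must be forgotten at finer scales, whereas the triangle inequality passes lower bounds on distances from coarse scales to fine ones. The condition $\omega(s)/s\to\infty$ makes these inherited bounds negligible. It is used only in \eqref{eq:forget} below.

\subsection{Finite networks}\label{ssec:net}
Assume (i) and fix a gauge $\omega$. Let $(f_i,\lambda_i)$ enumerate the pairs with $\lambda$ positive rational and $f$ in a countable dense set of densities bounded away from $0$ and $\infty$. Put $\zeta_i=J_{\lambda_i}f_i$. In asymptotic statements $i$ is fixed and is dropped, and we use the notation $b,\zeta,m_*$ of Subsection~\ref{ssec:crit}.

The construction has stages $k=3,4,\dots$; objects with index $2$ are empty. At stage $k$ we will choose a finite partition $(A_\alpha)_{\alpha\in V_k}$ of $X$, up to a null set, into Borel cells of positive measure. We will also choose compact sets $B_\alpha\subset A_\alpha$, possibly empty, with union $B^k$. They will have the following properties.
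\begin{itemize}
\item The conditional expectation $\Pi_k$ onto the partition satisfies $\|\Pi_k\zeta_i-\zeta_i\|_2\le1/k$ for $i\le k$. This holds whenever the cells have small enough diameter.
\item Each cell of stage $k$ is contained in some $B_\alpha$ with $\alpha\in V_{k-1}$, or is disjoint from $B^{k-1}$.
\item $\mu(X\setminus B^k)=O(1/k)$.
\end{itemize}

Let $N_k^+$ be the set of edges $e=\{\alpha,\alpha'\}$ between distinct elements of $V_k$ whose conductance $C_e=k\langle\1_{A_\alpha},P_{1/k}\1_{A_{\alpha'}}\rangle$ is positive. If $\alpha\in V_{k-1}$, $\alpha'\in V_k$ and $A_{\alpha'}\subset B_\alpha$, we join $\alpha$ and $\alpha'$ by a \emph{link} of conductance $C_e=k\mu(A_{\alpha'})$. Let $N_k^-$ consist of $N_{k-1}^+$ and these links.

For a function $w$ on the disjoint union $U_k=V_{k-1}\sqcup V_k$, let $\delta_ew$ be its increment along $e$, and put
\[
Q_k^\pm(w)=\sum_{e\in N_k^\pm}C_e(\delta_ew)^2,\qquad w^{(l)}=\sum_{\alpha\in V_l}w_\alpha\1_{A_\alpha}\quad(l=k-1,k).
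\]

\begin{lemma}\label{lem:net}
Let $z_\alpha$ be the mean of $\zeta$ on $A_\alpha$. As $k\to\infty$, and uniformly in $|w|\le b$,
\[
Q_k^\pm(z)\le\eE(\zeta)+o(1),\qquad\frac12Q_k^\pm(w)\ge\int w^{(k)}m_*-\frac12\eE(\zeta)-o(1).
\]
\end{lemma}

\begin{proof}
By the spectral theorem, $\eE_k(g)=k\langle g-P_{1/k}g,g\rangle$ satisfies $0\le\eE_k\le\min\{\eE,k\|\cdot\|_2^2\}$. We have
\[
Q_k^+(w)=\eE_k(w^{(k)}),\qquad Q_k^-(w)=\eE_{k-1}(w^{(k-1)})+k\int_{B^{k-1}}(w^{(k)}-w^{(k-1)})^2 .
\]
The first claim follows from $\eE_k(\Pi_k\zeta)^{1/2}\le\eE(\zeta)^{1/2}+k^{-1/2}$ and $\|\Pi_k\zeta-\Pi_{k-1}\zeta\|_2=O(1/k)$. Next, $\frac12\eE_k(g)\ge\langle g,k(\zeta-P_{1/k}\zeta)\rangle-\frac12\eE(\zeta)$, and $k(\zeta-P_{1/k}\zeta)\to m_*$ in $L^2$. This is the second claim for $Q_k^+$. For $Q_k^-$ we use in addition
\[
\int(w^{(k)}-w^{(k-1)})m_*\le\frac k2\int_{B^{k-1}}(w^{(k)}-w^{(k-1)})^2+O(1/k).\qedhere
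\]
\end{proof}

\subsection{Realisation of the networks by wires}\label{ssec:wires}
A \emph{wire} is a nowhere dense compact set $W\subset X$ of positive measure, together with a continuous parameter $s:W\to[0,1]$ which maps $\mu|_W$ to $\mu(W)$ times Lebesgue measure.

Every Borel set of positive measure contains wires of arbitrarily small measure. To see this, remove a countable dense subset of $X$. By Lusin's theorem, pass to a compact subset of small positive measure on which a fixed Borel injection $X\to[0,1]$ is continuous. The image measure has no atoms, so composition with its normalised distribution function gives $s$. Finitely many disjoint wires can be concatenated into one, by assigning to them consecutive parameter intervals of lengths proportional to their masses. Since wires are nowhere dense, each nonempty open set contains a wire disjoint from finitely many given ones.

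Fix a dense sequence $(\chi_k)$ in $C(X)$. Stage $k$ will produce a continuous map $\Phi_k:X\to\R^{n_k}$ and points $q_\alpha\in\R^{n_k}$. For each $e=\{\alpha,\alpha'\}\in N_k^+$ it will produce a wire $(W_e,s_e)$ and a Lipschitz curve $\gamma_e:[0,1]\to\R^{n_k}$ from $q_\alpha$ to $q_{\alpha'}$. These wires will be disjoint from each other and from $B^k$, with total mass at most $1/k$, and
\begin{equation}\label{eq:model}
\Phi_k=q_\alpha\ \text{ on }B_\alpha\ \ (\alpha\in V_k),\qquad\Phi_k=\gamma_e\circ s_e\ \text{ on }W_e .
\end{equation}
The stage ends with the choice of a tolerance $\eta_k>0$ in Subsection~\ref{ssec:scales}. We start from $n_2=0$ and $\eta_2=1$. Suppose that stage $k-1$ is complete, and put $F=(\Phi_{k-1},\chi_k)$ and $\eta=\eta_{k-1}/4$. We write $|\cdot|_\infty$ for the maximum norm.

\smallskip
\emph{Step 1: cells and wires.}
Choose a partition with the first two properties of Subsection~\ref{ssec:net}, such that $F$ oscillates by less than $\eta$ on each cell. Pick $x_\alpha\in A_\alpha$. The edges of $N_{k-1}^+$ keep their wires. For a link with $A_{\alpha'}\subset B_\alpha$, choose a wire inside $A_{\alpha'}$.

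Now let $e=\{\alpha,\alpha'\}\in N_k^+$. Since $X$ is connected, there are points $x_\alpha=y_0,y_1,\dots,y_n=x_{\alpha'}$ with $|F(y_l)-F(y_{l-1})|_\infty<\eta$. For $1\le l\le n$ choose a wire in the open set $\{|F-F(y_l)|_\infty<\eta\}$, and let $W_e$ be the concatenation of these wires. Let $\tilde\gamma_e$ be the polygon which runs from $F(y_{l-1})$ to $F(y_l)$ on the $l$-th parameter interval. Then $|\tilde\gamma_e\circ s_e-F|_\infty\le2\eta$ on $W_e$. We make these choices so that all wires of $N_k^-\cup N_k^+$ are disjoint, and the new ones have total mass at most $1/k$.

\smallskip
\emph{Step 2: the map $\Phi_k$.}
Let $B_\alpha\subset A_\alpha$, $\alpha\in V_k$, be compact sets disjoint from these wires. The \emph{remainder} is the complement of all these wires and sets. Its measure can be made as small as we please, and will be fixed in Step~4. Put
\[
\R^{n_k}=\big(\R^{n_{k-1}}\times\R\big)\times\big(\R^{U_k}\times\R^{N_k^-\cup N_k^+}\big).
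\]
The first component of $\Phi_k$ is $F(x_\alpha)$ on $B_\alpha$, is $\tilde\gamma_e\circ s_e$ on $W_e$ for $e\in N_k^+$, and is $F$ on the wires of $N_k^-$. By Tietze's theorem it extends to a continuous map on $X$ within $2\eta$ of $F$. We call the coordinate which approximates $\chi_k$ the \emph{separating coordinate} of stage $k$.

For the second component we embed the network as a polygonal graph $Y_k$. Writing $\1_\alpha,\1_e$ for the basis vectors, we place the vertex $\alpha\in U_k$ at $(\1_\alpha,0)$, and we parametrise the edge $e$ from $\alpha$ to $\alpha'$ by
\[
s\mapsto\big((1-s)\1_\alpha+s\1_{\alpha'},\ \min\{s,1-s\}\1_e\big).
\]
We call the coordinate $t_e$ in the direction $\1_e$ the \emph{tent coordinate} of $e$. The second component of $\Phi_k$ sends $B_\alpha$, $\alpha\in V_k$, to the vertex $\alpha$. It sends each wire to its edge through $s_e$, and it is extended continuously to $X$.

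This defines $q_\alpha$ and $\gamma_e$ for $N_k^+$, and \eqref{eq:model} holds. If the separating coordinate of stage $k$ is disregarded, the same is true for $N_k^-$. Namely, an old vertex keeps its old position in the first $n_{k-1}$ coordinates, an old edge keeps its old curve there, and along a link these coordinates are constant.

\smallskip
\emph{Step 3: seminorms.}
For $l=1,\dots,k-1$ put $\sigma^+=l/k$ and $\sigma^-=1-l/k$, and define a weighted maximum seminorm on $\R^{n_k}$ as follows. The tent coordinate of $e\in N_k^\pm$ in the second component has weight
\begin{equation}\label{eq:length}
\ell_e=\big(\mu(W_e)/(\sigma^\pm C_e)\big)^{1/2}.
\end{equation}
The separating coordinate of stage $k$ has weight $0$ if $l<k-1$. All remaining weights equal a number $\eps>0$. We take $\eps$ so small that $\gamma_e$ is $\ell_e$-Lipschitz for all $e\in N_k^+$, and also for all $e\in N_k^-$ if $l<k-1$.

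We number the seminorms of all stages consecutively as $|\cdot|_1,|\cdot|_2,\dots$, and write $k(j)$ for the stage of $|\cdot|_j$. On longer vectors, $|\cdot|_j$ ignores the additional coordinates. A positive weight never becomes zero again, so $|\cdot|_l$ is bounded by a multiple of $|\cdot|_j$ for $l<j$. We also have the following property.
\begin{itemize}
\item[(W)] Let $k=k(j+1)$ and $|\cdot|=\max\{|\cdot|_j,|\cdot|_{j+1}\}$. There are $\sigma^\pm\ge0$ with $\sigma^++\sigma^-=1-O(1/k)$ such that, for $e\in N_k^\pm$ with $\sigma^\pm>0$, the curve $\gamma_e$ is Lipschitz for $|\cdot|$ with constant \eqref{eq:length}, and $|\Phi_k-\gamma_e\circ s_e|=0$ on $W_e$.
\end{itemize}
Indeed, if $j+1$ is the first index of stage $k$, take $\sigma^+=0$ and $\sigma^-=1-1/(k-1)$; here we use that links have length zero for $|\cdot|_j$. If $j+1$ is the last index, take $\sigma^-=0$ and $\sigma^+=1-2/k$. Otherwise take, for each sign, the smaller of the two values belonging to $j$ and $j+1$.

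\smallskip
\emph{Step 4: test functions.}
Let $\vartheta:\R\to[0,\frac12]$ be smooth with $0\le\vartheta'\le1+1/k$, equal to $0$ near $0$ and to $\frac12$ near $\frac12$. For $\zeta=\zeta_i$ with $i\le k$, let $z_\alpha$ be as in Lemma~\ref{lem:net}. Near the half of the edge $e=\{\alpha,\alpha'\}$ adjacent to $\alpha$, define
\[
Z=z_\alpha+(z_{\alpha'}-z_\alpha)\vartheta(t_e).
\]
Distinct half-edges meet only in endpoints, and near a common endpoint their formulas give the same constant. So $Z$ is smooth near $Y_k$. A cutoff extends it to a smooth compactly supported function of the second component, with $|Z|\le b$.

Let $|\cdot|_{j,*}$ be the dual norm of $|\cdot|_j$, where $k(j)=k$. The differential $\mathrm dZ$ vanishes at the vertices, and $|\mathrm dZ|_{j,*}\le(1+1/k)|\delta_ez|/\ell_e$ on the edge $e$. Neither $Z$ nor the seminorms depend on the sets $B_\alpha$, $\alpha\in V_k$. We now fix these sets so that the remainder has measure at most $1/k$, and contributes at most $1/k$ to each of the finitely many integrals $\int|\mathrm dZ(\Phi_k)|_{j,*}^2$. Then $\mu(X\setminus B^k)=O(1/k)$, as required. The wires contribute at most $(1+1/k)^2(\sigma^+Q_k^+(z)+\sigma^-Q_k^-(z))$. Hence, by Lemma~\ref{lem:net},
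\begin{equation}\label{eq:test}
\|Z\circ\Phi_k-\zeta\|_1=o(1),\qquad\int|\mathrm dZ(\Phi_k)|_{j,*}^2\le\eE(\zeta)+o(1).
\end{equation}
Let $\Lambda_j\ge1$ bound, for all $i\le k$, the oscillation of $Z$ and the norms of its first and second derivatives with respect to $|\cdot|_j$. These are finite, because all weights in the second component are positive.

\subsection{One metric for all scales}\label{ssec:scales}
Put $h_0=\frac12$ and $\Lambda_0=1$. To finish stage $k$, go through its indices $j$ in increasing order and choose $R_j>h_j'>r_{j-1}>h_j>0$, in this order, such that
\begin{gather}
R_j\le h_{j-1}^3,\qquad h_j'\le\frac{R_j^2}{j\Lambda_j},\qquad r_{j-1}\le\frac{h_j'}{j\Lambda_{j-1}},\label{eq:scales}\\
\frac{\omega(r_l)}{r_l}\,|q|_l\le\omega(|q|_j)\qquad\text{whenever }1\le l<j\text{ and }|q|_j\le2h_j^{1/3}.\label{eq:forget}
\end{gather}
The last condition can be met because $|\cdot|_l$ is bounded by a multiple of $|\cdot|_j$ and $\omega(s)/s\to\infty$. Finally choose $\eta_k\le\eta_{k-1}/2$ so small that every continuous map $\Phi$ with $|\Phi-\Phi_k|_\infty\le\eta_k$ has two properties. First, $|\Phi-\Phi_k|_l\le h_j^3/2$ whenever $l\le j$ and $k(j)=k$. Second, replacing $\Phi_k$ by $\Phi$ changes the left-hand sides in \eqref{eq:test} by at most $1/k$, for all $i\le k$. This completes the induction.

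\begin{proof}[Proof of {\rm(i)$\Rightarrow$(iv)}]
Stage $k+1$ changes the coordinates of $\Phi_k$ by at most $\eta_k/2$. So each coordinate converges uniformly. We obtain a map $\Phi:X\to\R^{\mathbb N}$ with continuous coordinates, the first $n_k$ of which are within $\eta_k$ of $\Phi_k$. Put $d_j(x,y)=|\Phi(x)-\Phi(y)|_j$ and
\[
\omega_j(s)=\min\Big\{\frac{\omega(r_j)}{r_j}s,\ \omega(s),\ \omega(R_j)\Big\},\qquad D=\sup_{j\ge1}\omega_j(d_j),\qquad d=\omega^{-1}(D).
\]
Each $\omega_j$ is concave and nondecreasing, so $D$ is a pseudometric. It is continuous because $R_j\to0$. If $x\ne y$, then $|\chi_k(x)-\chi_k(y)|>2$ for some $k$. The corresponding coordinate of $\Phi$ is within $1$ of $\chi_k$ and eventually has positive weight, so $D(x,y)>0$. A continuous metric on a compact space induces its topology. Thus $d$ is an $\omega$-metric. By Lemma~\ref{lem:chernoff} and Proposition~\ref{prop:crit}, it remains to check (A) and (B) for $c=d^2$ and each pair $(f_i,\lambda_i)$.

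\smallskip
\emph{Condition} (A). Let $h\in[h'_{j+1},h'_j]$. With $Z$ from stage $k(j)$, put $z_h=Z\circ\Phi$ and $g_h=|\mathrm dZ(\Phi)|_{j,*}$. If $r_j\le d_j\le R_j$, then $d\ge d_j$, and $z_h(x)-z_h(y)\le g_h(y)d+\Lambda_jd^2$ by Taylor's formula. If $d_j<r_j$, the increment is at most $\Lambda_jr_j$. If $d_j>R_j$, then $d\ge R_j$, and the increment is at most $\Lambda_jd^2/R_j^2$. In all cases \eqref{eq:scales} gives
\[
z_h(x)-z_h(y)\le g_h(y)\sqrt{c(x,y)}+\frac hj+\frac{c(x,y)}{jh}.
\]
Together with \eqref{eq:test} this is (A).

\smallskip
\emph{Condition} (B). Let $h\in[h_{j+1},h_j]$, and take $k$, $|\cdot|$ and $\sigma^\pm$ from (W). Suppose that $s=|\Phi_k(x)-\Phi_k(y)|\le h^{1/3}$. Then $d_j$ and $d_{j+1}$ are at most $s+h^3$ at $(x,y)$. In the supremum defining $D$, the terms with index below $j$ are at most $\omega(d_j)$ by \eqref{eq:forget}. Those with index above $j+1$ are at most $\omega(R_{j+2})\le\omega(h^3)$. Therefore
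\begin{equation}\label{eq:upper}
c(x,y)\le(s+h^3)^2\le s^2+3h^3 .
\end{equation}
Define $w_t$ by \eqref{eq:HL}, using $\Phi_k$ and $|\cdot|$. For $t=h$ and $q=\Phi_k(y)$, a maximiser $x$ has $s^2\le4h\log b$, so \eqref{eq:upper} applies when $h$ is small. Consequently
\[
v\le w_t\circ\Phi_k\le e^{2h^2}u\qquad(0<t\le h).
\]
We keep only the contribution of the wires covered by (W), and apply \eqref{eq:HJ} and the Cauchy--Schwarz inequality. Regarding $w_t$ as the function $\alpha\mapsto w_t(q_\alpha)$ on the vertices, we get
\begin{align*}
\frac1{2h}\int(u^2-v^2)+O(h)
&\ge\frac1{2h}\int_0^h\sum_e\frac{\mu(W_e)}{\ell_e^2}\int_0^1|\partial_sw_t(\gamma_e(s))|^2\rd s\rd t\\
&\ge\frac1{2h}\int_0^h\big(\sigma^+Q_k^+(w_t)+\sigma^-Q_k^-(w_t)\big)\rd t .
\end{align*}
On $B^k$ we have $w_t^{(k)}=w_t\circ\Phi_k$. So $\|w_t^{(k)}-u\|_1\to0$ uniformly in $t\le h$, by \eqref{eq:apriori}. Lemma~\ref{lem:net} now gives (B). This completes the proof of Theorem~\ref{thm:main}.
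\end{proof}

\section{Brownian motion on the Sierpi\'nski gasket as JKO flow}

Let $V_0=\{q_1,q_2,q_3\}$ be the vertices of an equilateral triangle of side $1$, and let $F_i(x)=(x+q_i)/2$. Let $X=K=\bigcup_iF_i(K)$ be the Sierpi\'nski gasket. For a word $w$ of length $n$, the set $K_w=F_w(K)$ is an \emph{$n$-cell}, with vertices $F_w(V_0)$. Let $\mu$ be the normalised Hausdorff measure, so that $\mu(K_w)=3^{-n}$. An $n$-cell meets at most three others, each in a single vertex, and disjoint $n$-cells have distance at least $2^{-n-1}$.

Let $E$ be the Euclidean plane of functions on $V_0$ modulo constants, with $|\xi|^2=\sum_{i<l}(\xi(q_i)-\xi(q_l))^2$. We write $[\zeta]\in E$ for the class of $\zeta|_{V_0}$. Brownian motion on $K$ \cite{BaP} has the Dirichlet form
\[
\eE(\zeta)=\lim_{n\to\infty}\sum_{|w|=n}(5/3)^n\big|[\zeta\circ F_w]\big|^2 .
\]
The sequence is nondecreasing, and $\dD(\eE)$ consists of the continuous functions for which it is bounded. We use the following standard facts \cite{Kigami,Kusuoka}. The form is regular and strongly local. Its energy measures have no atoms and satisfy $\Gamma_\zeta(K_w)=(5/3)^n\eE(\zeta\circ F_w)$, and
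\begin{equation}\label{eq:morrey}
\osc_{K_w}\zeta\le C(3/5)^{n/2}\,\Gamma_\zeta(K_w)^{1/2}.
\end{equation}
These measures are singular with respect to $\mu$ \cite{Kusuoka}. Hence $\eE$ is not a Cheeger energy on $L^2(\mu)$, and by Remark~\ref{rem:sharp} its semigroup $(P_t)$ is not the JKO flow of the square of any metric. (The form does become a Cheeger energy if $\mu$ is replaced by the Kusuoka measure \cite{KZ}, but this changes the process.)

\begin{theorem}\label{thm:gasket}
Let $\beta=\log5/\log2$. There is $\kappa\in(0,\infty)$ such that $(P_{\kappa t})$ is the JKO flow of $c(x,y)=|x-y|^\beta$. For the cost $|x-y|^p$ with $p\neq\beta$, and for $f\in\pP$ and $t>0$, the iterates $S_h^{\lceil t/h\rceil}f$ converge in $L^1$ to $f$ if $0<p<\beta$, and to $1$ if $p>\beta$.
\end{theorem}

The exponent can be guessed as follows. A mass $M=3^{-n}$ which crosses a vertex fills about one $n$-cell. Moving it to the next cell costs $M2^{-n\beta}=M^2(3/5)^n$, which is the squared current times the resistance of the cell. This only predicts orders of magnitude. As $K$ has only a discrete scale invariance, the limit might still be nonlinear, or oscillate with $\log h$. The main point of the proof is to exclude both.

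\subsection{A cell problem}
In this subsection $c=|x-y|^\beta$. A \emph{triple} consists of bounded Borel functions $\psi,\theta,\varphi$ on $K$ such that, for all $x,y$,
\[
\psi(x)-\varphi(y)\le c(x,y),\qquad\psi(x)-\theta(y)\le3c(x,y),\qquad\theta(x)-\varphi(y)\le3c(x,y).
\]
In particular $\psi\le\theta\le\varphi$. Its \emph{gap} is $\int(\varphi-\psi)$. We record three elementary facts.
\begin{itemize}
\item A pair satisfying the first inequality is completed to a triple by the continuous function $\theta(y)=\sup_x\{\psi(x)-3c(x,y)\}$, because $c(x,z)\le3c(x,y)+3c(y,z)$.
\item Composition with a nondecreasing $1$-Lipschitz function preserves triples and does not increase the gap.
\item For $|w|=n$, the functions $5^n(\psi,\theta,\varphi)\circ F_w$ form a triple with gap $15^n\int_{K_w}(\varphi-\psi)$.
\end{itemize}
For $\xi\in E$, let $G(\xi)$ be the infimum of the gap over triples with $[\theta]=\xi$. This is a finite convex function, and we let $H(j)=\sup_\xi\{\langle j,\xi\rangle-G(\xi)\}$ be its conjugate. Both are invariant under permutations of $V_0$. Both are even, since $(-\varphi,-\theta,-\psi)$ is again a triple. Integrating the last two constraints gives $\osc\theta\le\int(\varphi-\psi)+6$. As $|[\theta]|\le2\osc\theta$, we get
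\begin{equation}\label{eq:Hbound}
0\le H(j)\le6\qquad\text{for }|j|\le\tfrac12 .
\end{equation}

Let $\be_i\in E$ be the unit vector in the direction of $[\1_{\{q_i\}}]$, so that $\langle\be_i,\be_l\rangle=-\frac12$ for $i\ne l$. Put $T_ij=j+2\langle j,\be_i\rangle\be_i$. By the $\frac15$--$\frac25$ rule, the harmonic function with boundary values $j$ has boundary values $\frac15T_ij$ on the $i$-th cell. Harmonicity therefore means that, for every $\theta$,
\[
\langle j,[\theta]\rangle=\frac1{15}\sum_i\big\langle T_ij,5[\theta\circ F_i]\big\rangle .
\]
Combining this with the scaling of triples, we obtain
\begin{equation}\label{eq:sub}
H(j)\le\frac1{15}\sum_iH(T_ij),\qquad\text{whereas}\qquad|j|^2=\frac1{15}\sum_i|T_ij|^2 .
\end{equation}
We will apply a maximum principle to \eqref{eq:sub}. It rests on the next lemma, an elementary instance of the density results for linear semigroup actions in \cite{GU}.

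\begin{lemma}\label{lem:dense}
Let $\Sigma\subset E$ be closed and invariant under $T_1,T_2,T_3$, under permutations and under $j\mapsto-j$. If $\Sigma\setminus\{0\}$ accumulates at $0$, then $\Sigma=E$.
\end{lemma}

\begin{proof}
The symmetries generate the symmetry group of the regular hexagon with vertices $\pm\be_i$. So there are nonzero $j_n\in\Sigma$, tending to $0$, whose angle with $\be_1$ is at most $\pi/6$. The map $T_1$ triples the $\be_1$-component and fixes the orthogonal one. Applying suitable powers of $T_1$ and taking limits, we see that
\[
S=\{s>0:\ 3^ls\be_1\in\Sigma\text{ for all }l\in\mathbb Z\}
\]
is nonempty. If $s\in S$, then $T_1^nT_2(3^{l-n}s\be_1)\to\frac32\,3^ls\be_1$, so $s/2\in S$. Since $S$ is closed in $(0,\infty)$ and $\log2/\log3$ is irrational, $S=(0,\infty)$.

Let $A$ be the closed set of angles, measured from $\be_1$, of the lines through $0$ contained in $\Sigma$. It has the hexagonal symmetries and contains $0$ and $\pi/3$. The map $T_1$ acts on angles by $\alpha\mapsto\arctan(\frac13\tan\alpha)$. This sends $[0,\pi/3]$ onto $[0,\pi/6]$, with derivative $3/(1+8\cos^2\alpha)<1$ in the interior. In particular $\pi/6\in A$. If $A$ had complementary intervals, a longest one could be taken inside $(0,\pi/6)$. Its preimage would be a longer interval disjoint from $A$, which is impossible.
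\end{proof}

\begin{lemma}\label{lem:gap}
For $\psi\in\dD(\eE)$ and $\psi^c(y)=\max_x\{\psi(x)-c(x,y)\}$ we have $\int(\psi^c-\psi)\le C\eE(\psi)$.
\end{lemma}

\begin{proof}
Call an $n$-cell $Q$ \emph{active} if $\osc_Q\psi\ge5^{-n}/50$. Suppose that $\psi(x)-\psi(y)>c(x,y)$. Let $n$ be maximal such that $x$ and $y$ lie in intersecting $n$-cells. Then $c(x,y)\ge5^{-n-2}$. So the one of these two cells with the larger oscillation is active, and $\psi(x)-\psi(y)$ is at most twice that oscillation. Writing $n(Q)$ for the level of $Q$ and using \eqref{eq:morrey}, we get
\[
\int(\psi^c-\psi)\le8\sum_{Q\text{ active}}3^{-n(Q)}\osc_Q\psi\le C\sum_{Q\text{ active}}15^{-n(Q)/2}\,\Gamma_\psi(Q)^{1/2}.
\]
Let $Q_0$ be a maximal active cell, of level $k$. By the Cauchy--Schwarz inequality, its subcells contribute at most
\[
C\sum_{n\ge k}15^{-n/2}3^{(n-k)/2}\,\Gamma_\psi(Q_0)^{1/2}\le C\,15^{-k/2}\,\Gamma_\psi(Q_0)^{1/2}\le C\,\Gamma_\psi(Q_0).
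\]
The last step uses \eqref{eq:morrey} and the fact that $Q_0$ is active. Maximal active cells do not overlap, so the claim follows.
\end{proof}

\begin{proposition}\label{prop:cell}
We have $H(j)\le C|j|^2$ for $|j|\le\frac14$, and there is $\kappa\in(0,\infty)$ such that $G(\xi)=(\frac\kappa4+o(1))|\xi|^2$ as $\xi\to0$.
\end{proposition}

\begin{proof}
For $\delta\le\frac1{12}$, let $M(\delta)$ be the maximum of $H(j)/|j|^2$ on the annulus $\delta\le|j|\le3\delta$. It exists by \eqref{eq:Hbound} and convexity. Given $|j|<\delta$, iterate \eqref{eq:sub} for $n$ rounds, expanding only those terms whose argument has norm less than $\delta$. Since $\|T_i\|=3$, the other arguments lie in the annulus. The terms which have not reached it contribute at most $6\cdot3^n15^{-n}$. Letting $n\to\infty$, we find $H(j)\le M(\delta)|j|^2$ for all $|j|\le3\delta$. This proves the first claim, and shows that $M(\delta)$ decreases to some $M\ge0$ as $\delta\downarrow0$.

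The convex functions $H_\delta=\delta^{-2}H(\delta\,\cdot)$ are locally bounded as $\delta\to0$, so they have locally uniform subsequential limits. Any such limit $H_0$ satisfies \eqref{eq:sub} and $H_0\le M|\cdot|^2$. Equality holds somewhere in each annulus $s\le|j|\le3s$, because $M(s\delta)\to M$. By \eqref{eq:sub}, the set $\Sigma=\{H_0=M|\cdot|^2\}$ is invariant under the maps $T_i$. Lemma~\ref{lem:dense} gives $\Sigma=E$. Thus $H_\delta\to M|\cdot|^2$ locally uniformly, along the whole family.

The conjugate of $H_\delta$ is $G_\delta=\delta^{-2}G(\delta\,\cdot)$. If $M=0$, then $G_\delta(\xi_\delta)\to\infty$ whenever $\xi_\delta\to\xi\ne0$. But take $\zeta\in\dD(\eE)$ with $[\zeta]\ne0$, and complete the pair $\delta\zeta,(\delta\zeta)^c$ to a triple by $\theta_\delta$. Then $\theta_\delta/\delta\to\zeta$ uniformly, while $G_\delta([\theta_\delta]/\delta)\le C\eE(\zeta)$ by Lemma~\ref{lem:gap}. Hence $M>0$. By convexity, $G_\delta\to|\cdot|^2/4M$ locally uniformly, and we put $\kappa=1/M$.
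\end{proof}

\begin{lemma}\label{lem:osc}
If a triple has gap at most $\delta^2$, where $\delta>0$, and $Q$ is an $n$-cell with $15^n\delta^2\le1$, then $\osc_Q\theta\le C(3/5)^{n/2}\delta$.
\end{lemma}

\begin{proof}
Testing the bound $H(j)\le C|j|^2$ with $|j|=\delta/4$ gives $|[\theta]|\le C\delta$. Let $N$ be maximal with $15^N\delta^2\le1$. By scaling, the values of $\theta$ at the vertices of an $l$-cell differ by at most $C(3/5)^{l/2}\delta$ for $l\le N$. On an $N$-cell, $\osc\theta\le5^{-N}(15^N\delta^2+6)\le C(3/5)^{N/2}\delta$. Now sum along a nested sequence of cells of levels $n,\dots,N$, consecutive members of which share a vertex.
\end{proof}

\subsection{Convergence of the scheme}

\begin{proof}[Proof of Theorem~\ref{thm:gasket}]
Let first $p=\beta$. We verify the hypothesis of Lemma~\ref{lem:chernoff}, in the notation of Subsection~\ref{ssec:crit}. Put $\delta=2h$ and complete $\delta\psi,\delta\varphi$ to a triple by $\delta\theta_h$. Its gap is $O(\delta^2)$ by \eqref{eq:apriori}. By Lemma~\ref{lem:osc} and the Arzel\`a--Ascoli theorem, every sequence $h\to0$ has a subsequence along which $\theta_h$ converges uniformly to a continuous function $\theta$. The extrema in \eqref{eq:pot} are attained at distance $O(h^{1/\beta})$, and $\psi\le\theta_h\le\varphi$. Hence $\psi,\varphi\to\theta$ uniformly as well. Consequently $u,\rho\to e^\theta$ and $m\to m_0=(f-e^\theta)/\lambda$ in $L^\infty$.

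By Kantorovich duality, the pair $(\psi,\varphi)$ minimises
\[
I_h(\psi',\varphi')=\frac1h\int(\varphi'-\psi')u-\int\psi'm
\]
among bounded Borel pairs with $\psi'(x)-\varphi'(y)\le c(x,y)/\delta$. We claim that $\theta$ minimises
\[
I(\zeta)=\frac\kappa2\int e^\theta\rd\Gamma_\zeta-\int\zeta m_0,\qquad\zeta\in\dD(\eE).
\]
Note that $\sum_{|w|=n}e^{\theta(x_w)}(5/3)^n|[\zeta\circ F_w]|^2\to\int e^\theta\rd\Gamma_\zeta$ for any points $x_w\in K_w$. Indeed, $(5/3)^n|[\zeta\circ F_w]|^2\le\Gamma_\zeta(K_w)$, and the sum of the differences tends to $0$.

\smallskip
\emph{Lower bound.} For $|w|=n$, scaling and Proposition~\ref{prop:cell} give
\begin{equation}\label{eq:cellenergy}
\frac1h\int_{K_w}(\varphi-\psi)\ge\frac2{15^n\delta^2}\,G\big(5^n\delta[\theta_h\circ F_w]\big)\longrightarrow\frac\kappa2(5/3)^n\big|[\theta\circ F_w]\big|^2 .
\end{equation}
Summing over $w$ and using \eqref{eq:apriori}, we see that $\theta\in\dD(\eE)$. Summing with the weights $\min_{K_w}u$ and letting $n\to\infty$, we get $\liminf I_h(\psi,\varphi)\ge I(\theta)$.

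\smallskip
\emph{Upper bound.} Fix $\zeta\in\dD(\eE)$, $n\in\mathbb N$ and $\eta>0$. For each $|w|=n$, choose a triple whose middle function equals $5^n\delta\,\zeta\circ F_w$ on $V_0$ and whose gap is within $\delta^3$ of the infimum. Truncate it to the interval spanned by these three values, divide by $5^n\delta$, and transfer it to $K_w$. Common vertices are assigned to either of their cells. We obtain functions $\psi'\le\theta'\le\varphi'$ on $K$, within $\max_w\osc_{K_w}\zeta$ of $\zeta$. They satisfy $\psi'(x)-\varphi'(y)\le c(x,y)/\delta$ within each cell. As in \eqref{eq:cellenergy},
\[
\frac1h\int_{K_w}(\varphi'-\psi')\longrightarrow\frac\kappa2(5/3)^n\big|[\zeta\circ F_w]\big|^2 .
\]

It remains to restore the constraint between cells. Take a nondecreasing $1$-Lipschitz function $\vartheta$ with $|\vartheta(s)-s|\le\eta$, which is constant near each of the finitely many values of $\zeta$ at vertices of $n$-cells. The pair $(\vartheta\circ\psi',\vartheta\circ\varphi')$ could only violate the constraint at points $x,y$ in different cells with $c(x,y)\le\delta\osc\zeta$. As $h\to0$, such points are uniformly close to a common vertex $q$ of their cells. By Proposition~\ref{prop:cell} and Lemma~\ref{lem:osc}, $\theta'(x)$ and $\theta'(y)$ are then uniformly close to $\zeta(q)$. So for small $h$,
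\[
\vartheta(\psi'(x))\le\vartheta(\theta'(x))=\vartheta(\theta'(y))\le\vartheta(\varphi'(y)),
\]
and the pair is admissible. Use it as a competitor, and let $h\to0$, then $\eta\to0$ and $n\to\infty$. This gives $\limsup I_h(\psi,\varphi)\le I(\zeta)$ and proves the claim.

By the chain rule, the Euler--Lagrange equation of $I$ reads
\[
\kappa\,\eE(e^\theta,\zeta)=\frac1\lambda\int\zeta\,(f-e^\theta)\qquad\text{for all }\zeta\in\dD(\eE).
\]
Thus $e^\theta=(1-\lambda\kappa\qQ)^{-1}f$, whatever the subsequence, and Lemma~\ref{lem:chernoff} applies.

\smallskip
For the other exponents we may assume $b^{-1}\le f\le b$, by contractivity. Let $n=\lceil t/h\rceil$ and fix $R>0$.

\emph{The case $p<\beta$.} Let $\zeta\in\dD(\eE)$ and $\eps=h/R$. With the notation of Lemma~\ref{lem:gap}, for small $h$ we have
\[
\zeta(x)-\zeta(y)-\frac{|x-y|^p}{Rh}\le\frac{(\eps\zeta)^c(y)-\eps\zeta(y)}\eps ,
\]
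since $|x-y|^p\ge R^2|x-y|^\beta$ wherever the left-hand side is positive. Integrating against the $n$ couplings gives $\int\zeta(f-S_h^nf)\le(2\Ent(f)+Cb\,nh\,\eE(\zeta))/R$. As $R$ and $\zeta$ are arbitrary, $S_h^nf\rightharpoonup f$ in $L^2$. Since $\Ent(S_h^nf)\le\Ent(f)$, the relative entropy of $S_h^nf$ with respect to $f$ tends to $0$. So the convergence holds in $L^1$.

\emph{The case $p>\beta$.} By \eqref{eq:diss}, one of the first $n$ steps has $\int(\varphi-\psi)\le bh\Ent(f)/t$. For small $h$,
\[
Rh(\psi(x)-\varphi(y))\le\min\{2Rh\log b,\ R|x-y|^p/2\}\le|x-y|^\beta .
\]
So $Rh\psi,Rh\varphi$ extend to a triple with gap at most $CRh^2$, where $C$ is independent of $R$. Since $\max\varphi=\max\psi$, Lemma~\ref{lem:osc} gives $\osc\varphi\le CR^{-1/2}$. Thus the density after this step is uniformly close to $1$ for large $R$, and by Lemma~\ref{lem:step} so are all later ones.
\end{proof}

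\end{document}
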